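\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\app}[2]{\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}\section*{Appendix #1\quad #2}}

\begin{document}
\title{Exactness and completeness of the analytic Bethe ansatz for the type II Lie superalgebras $B(r|s)$ and $D(r|s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rational $osp(2r+1|2s)$ and $osp(2r|2s)$ spin chains in the vector representation. Every joint eigenvalue of the fused transfer matrices is shown to be one of Tsuboi's dressed vacuum forms, built from polynomial $Q$-functions and free of poles for all skew Young diagrams. This holds for all inhomogeneities and all diagonal twists, including the trivial one, with no assumption on the Bethe roots. Conversely, for a regular twist and non-resonant inhomogeneities, every pole-free dressed vacuum form is a joint eigenvalue. In that range pole-freeness characterizes the spectrum.
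\end{abstract}

\section{Introduction}
The analytic Bethe ansatz \cite{R1,KS} proposes the eigenvalues of transfer matrices as dressed vacuum forms (DVFs) and fixes the Bethe roots by requiring that their poles cancel. For $B(r|s)$ and $D(r|s)$ it was carried out by Tsuboi \cite{T}. His main result, \cite[Theorem 3.1]{T}, says that the DVFs of one-column diagrams have no poles when the Bethe ansatz equations (BAE) hold and the roots are generically distributed. Colliding roots and exact strings are not covered. Nor is it shown that the DVFs are eigenvalues, or that all eigenvalues are DVFs. Only the DVF of a single box is compared with an independent calculation, the algebraic Bethe ansatz of \cite{MR}.

For other algebras much more is known. Frenkel and Hernandez \cite{FH} proved that the eigenvalues have the expected form for non-super quantum affine algebras. Completeness was proved for $gl(N)$ in \cite{MTV} and for $gl(m|n)$ in \cite{CLV}; for $so(2r)$ it is conjectured in \cite{EV}. In the orthosymplectic case, the DVFs were rederived by folding in \cite{T2}, Lax matrices for $Q$-operators were constructed in \cite{FT}, and Yangian characters were used to compute Harish-Chandra images in \cite{MNR}. To our knowledge, neither the form of the whole spectrum nor completeness has been established for $B(r|s)$ or $D(r|s)$.

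In this paper we prove the following.
\begin{itemize}
\item Every joint eigenvalue is a pole-free DVF (Theorem \ref{exact}). No genericity is assumed. Pole-freeness is meant in a strong sense: it concerns all skew diagrams, also for $D(r|s)$, and only the vacuum factors at the corners of the diagram are retained.
\item For a regular twist and non-resonant inhomogeneities, every pole-free DVF is a joint eigenvalue (Theorem \ref{complete}). Singular solutions of the BAE are included.
\item For any twist, in particular in the untwisted setting of \cite{T}, an isolated solution of the BAE in general position gives a joint eigenvalue (Corollary \ref{bae}).
\end{itemize}

Several ingredients are borrowed. The $Q$-functions are extracted by a B\"acklund flow, as was done in type $A$ in \cite{KLWZ,KLT}. Rational difference operators attached to Bethe roots occur in \cite{HLM}, and self-dual operators in \cite{KOSY} and, for the orthosymplectic Gaudin model, in \cite{LM}. Describing a spectrum by polynomiality of transfer matrix eigenvalues, or by their fusion at the inhomogeneities, is the point of view of \cite{GJ,MN}. The quadratic Lax operator of Appendix B goes back to \cite{R2}.

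Section 2 introduces the transfer matrices. Section 3 defines the DVFs and states the results. Section 4 characterizes pole-free DVFs by functional relations, and Section 5 lists what remains open. The main results are proved in Appendices A.1--A.3. Appendix B treats the generating series of the transfer matrices.

\section{Lie superalgebras and transfer matrices}
Let $\mathfrak g=osp(M|2s)$ with $s\ge1$. Here $M=2r+1$, $r\ge0$ for $B(r|s)$, and $M=2r$, $r\ge2$ for $D(r|s)$. Put
\[
n=r+s,\qquad \rho=M-2s-2,\qquad \varepsilon=(-1)^{M+1}.
\]
The vector representation $V=\C^{M|2s}$ has a weight basis labeled by $a,\bar a$ ($1\le a\le n$) and, for $B(r|s)$, by $0$. The vectors $a,\bar a$ are odd for $a\le s$; we then put $p_a=-1$, and otherwise $p_a=1$. A \emph{twist} is a diagonal matrix $G$ with entries $x_a$, $x_{\bar a}=x_a^{-1}$ and $x_0=1$. It is \emph{regular} if the $2n$ numbers $x_a^{\pm1}$ are distinct.

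Let $q\in V\otimes V$ be dual to the invariant form. Let $\mathsf P$ be the graded permutation and $\mathsf K(b\otimes\xi)=(b,\xi)q$. The matrix
\[
R(u)=1+\frac{2\mathsf P}{u}-\frac{2\mathsf K}{u+\rho}
\]
satisfies the Yang--Baxter equation, and $R(u)R(-u)$ is scalar \cite{AACFR}. Fix $w=(w_1,\dots,w_N)\in\C^N$ and put $\phi(u)=\prod_j(u-w_j)$. We call $w$ \emph{non-resonant} if
\begin{equation}\label{nonres}
w_i-w_j\notin\{2,\rho\}\qquad\text{for all } i\ne j .
\end{equation}
The homogeneous chain is non-resonant unless $M=2s+2$.

Let $\mathsf A=\bigoplus\mathsf A_m$ be the quotient of the supersymmetric algebra of $V$ by $q$. Its relations are $\mathcal R=\Lambda^2V\oplus\C q$. Let
$\mathsf C_m=\bigcap_i V^{\otimes i}\otimes\mathcal R\otimes V^{\otimes(m-2-i)}$.
For the $i$-th auxiliary copy of $V$ set $Y_i(u)=R_{iN}(u-w_N)\cdots R_{i1}(u-w_1)$, where the second index refers to the quantum space $V^{\otimes N}$. The operator
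\[
G^{\otimes m}\,Y_m(u+2m-2)\cdots Y_2(u+2)Y_1(u)
\]
acts on the quotient $\mathsf A_m$ and on the subspace $\mathsf C_m$ of $V^{\otimes m}$. Its supertraces over these are the transfer matrices $\mathbf h_m(u)$ and $\mathbf e_m(u)$. They all commute, and with $X=e^{2\partial_u}$,
\begin{equation}\label{koszul}
\mathbf H=\sum_{m\ge0}\mathbf h_m(u)X^m,\qquad
\mathbf H^{-1}=\sum_{m\ge0}(-1)^m\mathbf e_m(u)X^m .
\end{equation}
These facts are proved in Appendix B. By an \emph{eigenvalue} we mean the series $H=\sum h_m(u)X^m$ by which $\mathbf H$ acts on a common eigenvector.

\section{Analytic Bethe ansatz}
Let $Q_1,\dots,Q_n$ be nonzero polynomials. Put $d_a=p_1+\dots+p_a$, $\rho_a=\rho-2d_a$, $F_0=\phi$ and $F_a(u)=Q_a(u+d_a)$, except that for $D(r|s)$, with $d=d_{n-1}$,
\begin{equation}\label{fork}
F_{n-1}(u)=Q_{n-1}(u+d)Q_n(u+d),\qquad F_n(u)=Q_n(u+d)Q_n(u+d+2).
\end{equation}
Note that $\rho_n=-1$ for $B(r|s)$ and $\rho_n=-2$ for $D(r|s)$. Define
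\begin{equation}\label{boxes}
\begin{split}
z_a&=x_a\frac{F_{a-1}(u+2p_a)F_a(u-2p_a)}{F_{a-1}(u)F_a(u)},\\
z_{\bar a}&=x_a^{-1}\frac{F_{a-1}(u+\rho_{a-1}-2p_a)F_a(u+\rho_a+2p_a)}{F_{a-1}(u+\rho_{a-1})F_a(u+\rho_a)},
\end{split}
\end{equation}
and, for $B(r|s)$ and $D(r|s)$ respectively,
\begin{equation}\label{middle}
\mathcal M=1+\frac{F_n(u-2)F_n(u+1)}{F_n(u)F_n(u-1)}X,\qquad
\mathcal M=1-\frac{F_n(u-2)F_n(u+2)}{F_n(u)^2}X^2 .
\end{equation}
A \emph{DVF} is a series of the form
\begin{equation}\label{dvf}
H=(1-z_1X)^{-p_1}\cdots(1-z_nX)^{-p_n}\,\mathcal M\,
(1-z_{\bar n}X)^{-p_n}\cdots(1-z_{\bar1}X)^{-p_1}.
\end{equation}
For $G=1$ this is the generating series of \cite[Appendix B]{T}, with each box divided by $\phi(u)\phi(u+\rho)$. For $D(r|s)$ the three middle factors multiply to
\begin{equation}\label{o2}
(1-z_nX)^{-1}+(1-z_{\bar n}X)^{-1}-1 .
\end{equation}

For any series $H=\sum h_m(u)X^m$ with $h_0=1$ and any skew diagram $\theta=(\lambda\subset\mu)$, put
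\[
T_\theta(u)=\det\bigl(h_{\mu_i-\lambda_j-i+j}(u+2\lambda_j-2j+2)\bigr)_{1\le i,j\le\mu_1'} .
\]
Give the box $(i,j)$ the content $c=j-i$. Multiplying $T_\theta$ by $\phi(u+2c)\phi(u+2c+\rho)$ for \emph{every} box gives, up to a shift of $u$, the function $\mathcal T_{\lambda\subset\mu}$ of \cite{T} whenever the latter is defined there.

We keep far fewer factors. A box of $\theta$ is an \emph{upper corner} if it has no neighbor in $\theta$ above it or to its left. It is a \emph{lower corner} if it has none below it or to its right. We say that $H$ is \emph{of type $(f,g)$} if
\begin{equation}\label{type}
T_\theta(u)\prod_{\text{upper corners}}f(u+2c)\prod_{\text{lower corners}}g(u+2c)\ \in\ \C[u]
\end{equation}
for all $\theta$. It is \emph{weakly} of type $(f,g)$ if this holds whenever $\lambda=\emptyset$. We call $H$ \emph{pole-free} if it is of type $(\phi(u),\phi(u+\rho))$. This implies pole-freeness in the sense of \cite{T}.

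\begin{theorem}\label{exact}
For every $N$, every $w\in\C^N$ and every twist, each eigenvalue is a pole-free DVF.
\end{theorem}

\begin{theorem}\label{complete}
Let the twist be regular and $w$ non-resonant. Then a DVF is an eigenvalue if and only if it is pole-free. For generic $w$ there are exactly $(M+2s)^N$ such DVFs. If no $w_i-w_j$ is a nonzero integer, it suffices to check \eqref{type} for single rows and single columns.
\end{theorem}

A twist amounts to multiplying each $Q_a$ by an exponential $e^{c_au}$. By the BAE we mean those of \cite[Section 3]{T} after this substitution. A solution is \emph{in general position} if no two Bethe roots differ by an integer, and no Bethe root differs from a $w_j$ by an integer.

\begin{corollary}\label{bae}
For any twist and any $w$, the DVF of an isolated solution of the BAE in general position is an eigenvalue.
\end{corollary}

\section{Functional relations among DVFs}
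In this section the twist is regular. We write $f^-=f(u-2)$ and $\Pi=\phi\phi^-$.

\subsection{Notation}
The functions $T_\theta$ are the minors of the matrix $(h_{b-a}(u+2a))_{a,b\in\Z}$, and $T_\theta$ is multiplicative over the connected components of $\theta$. Hence $H$ is of type $(f,g)$ if and only if the following holds for the matrix of $\widehat H=fHg^-$: its minor with row set $I$ and column set $I'$ is always a polynomial divisible by
\begin{equation}\label{minors}
\prod_{a,\,a+1\in I}f(u+2a)\prod_{b-1,\,b\in I'}g(u+2b-2).
\end{equation}
By Jacobi's theorem on complementary minors, passing to $H^{-1}$ reflects $\theta$ in the antidiagonal, preserving contents. So $H^{-1}$ is then of type $(g,f)$. Let $*$ be the anti-automorphism $u\mapsto2-u$, $X\mapsto X$. The same theorem shows that $H\mapsto(H^{-1})^*$ replaces $T_\theta(u)$ by $\pm T_{\theta'}(-u)$, where $\theta'$ is the transpose.

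Let $D=e^{\partial_u}$, so that $X=D^2$. Since $u$ has the commutation relations of $-D\,d/dD$, the ring $\DD=\C(D)[u]$ is a ring of differential operators. It lies in the skew field $\Psi=\C(D)((u^{-1}))$. Rational functions of $u$ are expanded at infinity, and so every DVF lies in $\Psi$. Its expansion at $D=0$ is the series \eqref{dvf}. An element of $\Psi$ lies in $\DD$ exactly when its expansion has polynomial coefficients.

An element of $\Psi$ is \emph{regular} at a point if all its coefficients are. If moreover its leading coefficient is nonzero there, the inverse is regular too. We call $H\in\C(X)((u^{-1}))$ \emph{tame} if:
\begin{itemize}
\item it has order $0$ and is regular at $X=0$, with $h_0=1$;
\item its leading coefficient has only simple zeros and poles in $\C$;
\item in $\C$, $H$ is singular only at these poles and $H^{-1}$ only at these zeros.
\end{itemize}
Every DVF is tame, with leading coefficient
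\[
H_0(X)=(1-X^2)/\sdet(1-XG).
\]
Put $\eta=H_0D^\rho$; then $\eta(D^{-1})=\varepsilon\eta(D)$.

Let $\sigma$ be the anti-automorphism $u\mapsto u$, $D\mapsto D^{-1}$ of $\Psi$. We call $H$ \emph{self-dual} if
\[
S=\phi HD^\rho\phi^-\quad\text{satisfies}\quad \sigma(S)=\varepsilon S .
\]
The series $H^\vee=D^{-\rho}H^{-1}D^\rho$ has the associated operator $S^\vee=\Pi S^{-1}\Pi$. Passing to $H^\vee$ replaces $(\rho,\eta)$ by $(-\rho,1/\eta)$ and preserves tameness, self-duality and pole-freeness.

For $W\in D^\rho\C(X)[u]$ write the expansion at $D=0$ as $\sum_kW(u,u+k)D^k$. In the notation $W(u,v)$ we always have $k=v-u\in\rho+2\Z$. By partial fractions, the expansions at $0$ and $\infty$ differ by a series with coefficients $\sum_yy^{(k-\rho)/2}P_y(u,v)$. Here $P_y$ is a polynomial in two variables, the \emph{polar kernel} at $X=1/y$. It vanishes exactly when $W$ is regular there. If $W\in\psi\DD$ then $\psi(u)\mid P_y$, and if $W\in\DD\psi$ then $\psi(v)\mid P_y$. If $\sigma(W)=\varepsilon W$, the expansion at $\infty$ has coefficients $\varepsilon W(v,u)$, so
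\begin{equation}\label{K}
W(u,v)-\varepsilon W(v,u)=\sum_yy^{(k-\rho)/2}P_y(u,v).
\end{equation}
We use the same notation, with $\rho=0$, for $\widehat H$.

We shall use one observation twice. Suppose $P_y=cA(u)B(v)$ at a simple pole $1/y$ of the leading coefficient of $W$. Then
\begin{equation}\label{kill}
(A(u+2)-yA(u)X)\,W
\end{equation}
has zero polar kernel and nonzero leading coefficient at $1/y$. In particular $W^{-1}$ is regular there.

\subsection{B\"acklund flow}
\begin{lemma}\label{back}
Let $H$ be tame and weakly of type $(f,g)$. Let $X=1/x$ be a pole ($p=1$) or a zero ($p=-1$) of its leading coefficient.
\begin{enumerate}
\item[(i)] If $p=1$, the polar kernel of $\widehat H$ there is $cA(u)B(v)$, with $A,B$ monic.
\item[(ii)] There is a monic polynomial $F$ with $\deg F\le\deg fg$ such that
\[
H'=(1-zX)^pH,\qquad z=x\frac{f(u+2p)F(u-2p)}{f(u)F(u)},
\]
is tame and weakly of type $(F,g)$.
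\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{type} for rows and columns, $\widehat H$ and $E=gH^{-1}f^-$ lie in $\DD$. They satisfy $E(ff^-)^{-1}\widehat H=gg^-$. Since $E$ is regular at $1/x$, there is a polynomial $\pi$ with $\pi(1/x)\neq0$ such that $\pi(X)E=\sum_kb_k(u)X^k$ is a finite sum. Take the coefficient of $X^m$ for large $m$ and separate the exponentials $y^m$. This shows that, for every $v$, the function $\psi(u)=P_x(u,v)/(ff^-)(u)$ solves
\[
\sum_kb_k(u)x^{-k}\psi(u+2k)=0 .
\]
Write $b_k=\beta_ku^l+\beta_k'u^{l-1}+\cdots$, where $l$ is the order of $E$. The leading coefficient of $E$ has a simple zero at $1/x$, so $\sum\beta_kx^{-k}=0$ and $\sum k\beta_kx^{-k}\ne0$. A nonzero rational solution of degree $\gamma$ therefore satisfies
\[
2\gamma\sum k\beta_kx^{-k}+\sum\beta_k'x^{-k}=0 .
\]
All nonzero rational solutions thus have the same degree, so they are proportional.

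(ii) Let $p=1$ and $F(u)=A(u+2)$. Then $H'$ is tame by \eqref{kill}. Put $\alpha=A/f$, so that $z=x\alpha(u)/\alpha(u+2)$. For a partition $\mu$ and large $m$, consider $g(u+2m-2)T_{(m,\mu)}(u)$. It is a sum of terms $y^m\Theta_y$ with $\Theta_y\in\C(u)[m]$. The term $y=x$ is obtained by replacing the first row of the determinant by
\[
\bigl(cx^{m-1+j}\alpha(u+2-2j)B(u+2m)\bigr)_j .
\]
For each $j>1$, subtract from column $j$ the original column $j-1$ times $z(u+2-2j)$. This clears the first row except for its first entry, and replaces $h$ by the coefficients of $H'$ in the complementary minor. Hence
\[
\Theta_x=c\,\alpha(u)B(u+2m)\,T'_\mu(u-2),
\]
where $T'_\mu$ is formed from $H'$. Multiply by $f(u)\prod g(u-2+2c')$, where $c'$ runs over the contents of the lower corners of $\mu$. By \eqref{type} the whole sum becomes a polynomial in $u$ for all large $m$. So does each of its coefficients with respect to the functions $y^mm^i$. The top coefficient of $\Theta_x$ gives \eqref{type} for $T'_\mu$ with $(F,g)$.

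For $p=-1$, apply the case $p=1$ to $(H^{-1})^*$, which is weakly of type $(f(-u),g(-u))$, and transform back.
\end{proof}

\begin{proposition}\label{char}
Every DVF is self-dual. Conversely, let $H$ be tame with leading coefficient $H_0$, self-dual and pole-free. Then $H$ is a DVF, and the degrees of the $Q_a$ may be bounded in terms of $n$ and $N$.
\end{proposition}

\begin{proof}
For arbitrary monic $F_a$ define $z_a,z_{\bar a}$ by \eqref{boxes}. Put $H^{(0)}=H$ and
\[
H^{(a)}=(1-z_aX)^{p_a}H^{(a-1)}(1-z_{\bar a}X)^{p_a},\qquad
S^{(a)}=F_aH^{(a)}D^{\rho_a}F_a^- .
\]
If $p_a=1$, substituting \eqref{boxes} gives
\[
S^{(a)}=-x_a^{-1}\Xi\,S^{(a-1)}\sigma(\Xi),\qquad \Xi=F_{a-1}^{-1}(F_a-x_aF_a^-X).
\]
If $p_a=-1$, the same identity holds with the levels $a$ and $a-1$ exchanged in $S$ and $F$. So $H$ is self-dual if and only if $\sigma(S^{(n)})=\varepsilon S^{(n)}$. If $H^{(n)}$ is a polynomial in $X$ of degree at most $-\rho_n$ with constant term $1$, comparing coefficients shows that this condition means $H^{(n)}=\mathcal M$. This proves the first claim.

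For the converse, apply Lemma \ref{back} at $X=1/x_1,\dots,1/x_n$ in turn. We get polynomials $F_a$ of bounded degree and tame series
\[
H^{[a]}=(1-z_aX)^{p_a}\cdots(1-z_1X)^{p_1}H,
\]
weakly of type $(F_a,\phi(u+\rho))$. The series $H^{(n)}$ differs from $H^{[n]}$ by right factors which are regular and invertible away from $x_1,\dots,x_n$. So $H^{(n)}$ is regular in $\C$ away from these points. Since $\sigma$ inverts $X$ and $\sigma(S^{(n)})=\varepsilon S^{(n)}$, it is regular at these points too, and it has a pole of order at most $-\rho_n$ at infinity. Hence $H^{(n)}=\mathcal M$. This finishes the case $B(r|s)$.

For $D(r|s)$ we must still prove \eqref{fork}. Apply Lemma \ref{back} to $H^{[n]}$ at the zero $X=1$. It gives a polynomial $F$ such that $(1-zX)^{-1}\mathcal M$ is regular at $X=1$, where $z=F_n(u-2)F(u+2)/(F_n(u)F(u))$. This product is then a polynomial of degree one in $X$, so $\mathcal M=(1-zX)(1+zX)$. Comparison with \eqref{middle} gives
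\[
F_n(u)^2=F(u)F(u+2).
\]
The parity of the multiplicity of a root of $F$ is therefore invariant under $u\mapsto u+2$, so all multiplicities are even. Thus $F_n(u)=Q(u)Q(u+2)$ for a monic polynomial $Q$.

Repeat the argument from $H^{[n-1]}$ with $x_n^{-1}$ in place of $x_n$. It gives $\widetilde F_n(u)=\widetilde Q(u)\widetilde Q(u+2)$ and a function $\tilde z_n$ such that $(1-\tilde z_nX)H^{[n-1]}$ is regular and invertible at $X=x_n$. By \eqref{o2}, $(1-z_{\bar n}X)H^{[n-1]}$ is also regular there. So
\[
(1-z_{\bar n}X)(1-\tilde z_nX)^{-1}=1+(\tilde z_n-z_{\bar n})X(1-\tilde z_nX)^{-1}
\]
is regular at $x_n$, which forces $\tilde z_n=z_{\bar n}$. This equality reads $F_n\widetilde F_n=F_{n-1}(u)F_{n-1}(u+2)$, whence $F_{n-1}=Q\widetilde Q$.
\end{proof}

\begin{lemma}\label{limit}
Consider a sequence of pole-free DVFs with regular twists and fixed $N$. Suppose that the twists converge, and that suitable scalar multiples of $\phi$ converge to $\phi_\infty\ne0$. Then a subsequence converges coefficientwise to a pole-free DVF for $\phi_\infty$ and the limiting twist, which need not be regular.
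\end{lemma}

\begin{proof}
By Proposition \ref{char} the degrees of the $Q_a$ may be taken bounded. A DVF is unchanged when $\phi$ or $Q_a$ is rescaled. So along a subsequence each $Q_a$ converges to a nonzero polynomial. Each expression \eqref{type} is a polynomial of bounded degree that converges outside a finite set, so its limit is a polynomial.
\end{proof}

\subsection{Fusion at the inhomogeneities}
Let $w$ be non-resonant. Let $S\in D^\rho\C(X)[u]$ satisfy $\sigma(S)=\varepsilon S$ and have lowest term $\phi(u)\phi(u+\rho-2)D^\rho$. Define $H$ by $S=\phi HD^\rho\phi^-$. The matrix of $\widehat H$ is $(S(u+2a,u+\rho+2b))_{a,b}$, so we label its rows and columns by the two arguments of $S$.

For each root $w_j$, the rows and columns at $w_j$ and at $w_j+2$ are nonzero. Indeed, $\sigma$ shows that the row at a point vanishes exactly when the column there does. If $\rho\ne0$, then $S(w_j+2,w_j+2+\rho)$ and $S(w_j-\rho,w_j)$ are nonzero by \eqref{nonres}. If $\rho=0$, then \eqref{K} gives $2\Pi(u)=\sum P_y(u,u)$. A vanishing row would produce a double root of $\Pi$, contrary to \eqref{nonres}.

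For a polynomial $\Delta$ put $\Lambda=1-\Delta(u)X$ and $U=\Lambda S\sigma(\Lambda)$. Thus
\[
(\Lambda S)(u,v)=S(u,v)-\Delta(u)S(u+2,v),
\]
and $U$ arises from $\Lambda S$ by the same operation on columns. Consider the conditions
\[
\text{(F1)}\quad \phi(u)\mid(\Lambda S)(u,v),\qquad\qquad
\text{(F2)}\quad \phi(u)\phi(v)\mid U(u,v),
\]
each for all $k=v-u$. By $\sigma$, (F1) implies that $S\sigma(\Lambda)\in\DD\phi$.

Suppose only that the polar kernels of $\Lambda S$ are divisible by $\phi(u)$. Then those of $U$ are divisible by $\phi(u)\phi(v)$, and \eqref{K} gives
\begin{equation}\label{refl}
U(u,v)\equiv\varepsilon U(v,u)\pmod{\phi(u)\phi(v)} .
\end{equation}
Consequently, \emph{given (F1), it suffices to check (F2) for $\rho<k<0$}. Indeed, \eqref{refl} settles $k=0$, where $\varepsilon=-1$, and reduces $k>0$ to $k<0$. For $k\le\rho-2$ the claim follows from the form of the lowest term. For $k=\rho\ne0$ the two factors are coprime, and each divides $U(u,v)$.

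\begin{lemma}\label{fuse}
\begin{enumerate}
\item[(i)] $H$ is pole-free if and only if (F1) and (F2) hold for some $\Delta$. Such a $\Delta$ is unique modulo $\phi$.
\item[(ii)] If $S^\vee\in\DD$ and no $w_i-w_j$ is a nonzero integer, then $H$ is pole-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume (F1) and (F2). In a minor, perform the row operation above on each row whose successor is present, and likewise for columns. The determinant is unchanged. The modified rows and columns are divisible by their factors in \eqref{minors}, and their common entries by both factors. So the minor is divisible by \eqref{minors}.

Conversely, let $H$ be pole-free. All $2\times2$ minors in the rows $u,u+2$ are divisible by $\phi(u)$, and the row at $w_j+2$ is nonzero for each $j$. By the Chinese remainder theorem, (F1) holds for a unique $\Delta$ modulo $\phi$.

We check (F2) for $\rho<k<0$, locally at a common root of $\phi(u)$ and $\phi(v)$. There $S(u+2,u+2+\rho)$ and $S(v-\rho,v)$ are units. So is $S(v-\rho,v+2)$, by the column form of (F1). If $k=\rho+2$, take the minor with rows $u,u+2$ and columns $v,v+2$. If $k>\rho+2$, add the row $v-\rho$ and the column $u+2+\rho$; their common entry is zero by triangularity. After the row and column operations, the minor is congruent modulo $\phi(u)\phi(v)$ to a unit times $U(u,v)$. It is divisible by $\phi(u)\phi(v)$ by \eqref{minors}.

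(ii) Write $S^\vee\Pi^{-1}S=\Pi$ as a matrix identity. Near $u=w_j$, only the intermediate indices $u$ and $u+2$ contribute poles. Hence
\begin{equation}\label{res}
\frac{S^\vee(a,u)S(u,b)}{\phi(u-2)}+\frac{S^\vee(a,u+2)S(u+2,b)}{\phi(u+2)}\equiv0\pmod{\phi(u)}
\end{equation}
locally, for all $a\in u+\rho+2\Z$ and $b\in u+\rho+2\Z$. The column of $S^\vee$ at $w_j$ is nonzero, so (F1) follows. Condition (F2) holds because $\phi(u)$ and $\phi(u+k)$ are coprime for $k\neq0$.
\end{proof}

The transfer matrices fit into this framework as follows.

\begin{proposition}\label{ops}
For a regular twist, every eigenvalue is tame with leading coefficient $H_0$ and is self-dual, and its operators $S,S^\vee$ lie in $\DD$.
\end{proposition}

The proof is given in Appendix B.

\section{Summary and discussion}
We have shown that the DVFs of \cite{T} describe the whole spectrum of the $B(r|s)$ and $D(r|s)$ chains, for all values of the parameters. For a regular twist and non-resonant inhomogeneities, pole-freeness is also sufficient. The proofs of Theorems \ref{exact} and \ref{complete} do not use $s\ge1$, so they apply to $so(M)$, $M\geq3$, as well.

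It is natural to expect that every pole-free DVF is an eigenvalue for all twists and all $w$. We have not proved this. At resonant $w$ the polynomial $\Delta$ of Lemma \ref{fuse} is no longer available, and at a non-regular twist the polar kernels need not have rank one. In these cases our only converse is Corollary \ref{bae}. We also do not address whether $T_\theta$, for general $\theta$, comes from an irreducible Yangian module; here its transfer matrix is the determinant of the $\mathbf h_m$.

\app{A.1}{Proof of Theorem \ref{exact}}
First let the twist be regular, and suppose that no $w_i-w_j$ with $i\ne j$ is an integer. By Proposition \ref{ops} and Lemma \ref{fuse}(ii), every eigenvalue is pole-free. By Proposition \ref{char} it is a DVF.

Approximate arbitrary parameters by such parameters. At each member of the sequence, triangularize the commuting transfer matrices by a unitary matrix. Along a subsequence these unitary matrices converge, and the limit triangularizes the limiting transfer matrices. The eigenvalues of a triangular commuting family are its diagonal entries. Thus each eigenvalue is a limit of pole-free DVFs with regular twists, and Lemma \ref{limit} completes the proof. \qed

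\app{A.2}{Proof of Theorem \ref{complete}}
Fix a regular twist, and let $\mathcal Z(w)$ be the set of pole-free DVFs. It contains the spectrum by Theorem \ref{exact}. We first prove equality when the $w_j$ are far apart, and then deform an arbitrary element of $\mathcal Z(w)$ to that region.

The operators $S$ of elements of $\mathcal Z(w)$ have order $2N$, and their poles have bounded order and fixed positions. So they lie in a finite-dimensional space, independent of $w$ and stable under translations of $u$. The same is true of $S^\vee$. We fix norms on these spaces.

\subsection*{Step 1: one site}
Let $\phi=u$ and $H\in\mathcal Z(0)$. Write
\[
S=u\eta u+u\beta+\beta u+\gamma,\qquad \beta,\gamma\in D^\rho\C(X).
\]
By self-duality, $\beta$ and $\gamma$ are multiplied by $\varepsilon$ under $D\mapsto D^{-1}$. Let a dot denote $D\,d/dD$, and put $\psi=1-\Delta X$, $\bar\psi=1-\Delta X^{-1}$. Condition (F1) is $\psi S\in u\DD$, that is,
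\begin{equation}\label{ode}
(\eta\dot\psi)^{\textstyle\cdot}+2\beta\dot\psi+\dot\beta\psi+\gamma\psi=0 .
\end{equation}
Multiply by $\bar\psi$, and subtract $\psi$ times the equation obtained from \eqref{ode} by $D\mapsto D^{-1}$. We find that $\eta(\dot\psi\bar\psi-\psi\dot{\bar\psi})+2\beta\psi\bar\psi$ is constant. The constant is zero, since the expression is odd under $D\mapsto D^{-1}$ for $D(r|s)$ and under $D\mapsto-D$ for $B(r|s)$. Hence
\begin{equation}\label{beta}
\beta=\eta\Bigl(\frac{\Delta X}{1-\Delta X}+\frac{\Delta}{X-\Delta}\Bigr),
\end{equation}
and \eqref{ode} determines $\gamma$. So $H$ is determined by $\Delta$. By \eqref{res}, the corresponding number for $S^\vee$ is $\Delta^\vee=1/\Delta$; in particular $\Delta\ne0$.

If $\Delta\ne\pm1$, tameness and \eqref{beta} force $1/\Delta$ to be a zero or a pole of $H_0$. So $\Delta$ is one of the $x_a^{\pm1}$. If $\Delta=\pm1$, then $\beta=-\eta$ and $\gamma=\dot\eta(1-\dot\psi/\psi)$. This has a pole at $X=\Delta$ whenever $H_0(\Delta)=0$, which leaves only $\Delta=1$ for $B(r|s)$. Therefore $|\mathcal Z(0)|\le\dim V$.

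These solutions are rigid to first order. Let $\delta S$ have order at most one, be regular away from the poles of $H_0$, and satisfy the linearizations of self-duality and of (F1). The calculation above is valid over the dual numbers, so $\delta S$ is determined linearly by $\delta\Delta$, and
\[
\delta\beta=\delta\Delta\cdot\eta X\bigl((1-\Delta X)^{-2}+(X-\Delta)^{-2}\bigr).
\]
Since $\eta$ has at most a simple zero at $X=1/\Delta$, this is singular there unless $\delta\Delta=0$. So $\delta S=0$ if $1/\Delta$ is not a pole of $H_0$. If it is a pole, then $1/\Delta^\vee$ is not a pole of $1/H_0$, and the same conclusion holds for deformations of $S^\vee$.

\subsection*{Step 2: distant sites}
We claim that $|\mathcal Z(w)|\le(\dim V)^N$ once $\min_{i\ne j}|w_i-w_j|$ is large enough. Suppose this fails along a sequence on which the minimum tends to infinity. Put
\[
S_j=\phi'(w_j)^{-2}S|_{u\to u+w_j},
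\]
and define $S_j^\vee$ likewise. By Lemma \ref{limit}, along a subsequence each $S_j$ tends to a one-site solution. By Step 1 and the pigeonhole principle, there are two sequences $S\ne\widetilde S$ with the same limits for all $j$. Let
\[
\epsilon=\max_j\bigl(\|S_j-\widetilde S_j\|+\|S^\vee_j-\widetilde S^\vee_j\|\bigr).
\]
Along a further subsequence, $(S_j-\widetilde S_j)/\epsilon\to\delta S_j$ and $(S^\vee_j-\widetilde S^\vee_j)/\epsilon\to\delta S^\vee_j$. These limits are not all zero.

For each $k$, the function $(S-\widetilde S)(u,u+k)/\phi(u)^2$ vanishes at infinity, so it is the sum of its principal parts at the points $w_l$. Their coefficients are $O(\epsilon)$, so the parts with $l\ne j$ are $o(\epsilon)$ near $w_j$. Thus $\delta S_j$ has order at most one.

Self-duality and regularity are linear conditions and pass to the limit. The number $\Delta(w_j)$ is a ratio of two entries of $S_j$, with a denominator whose limit is nonzero. So the linearization of (F1) also passes to the limit. The same statements hold for $\delta S_j^\vee$. By Step 1, one of $\delta S_j$, $\delta S_j^\vee$ is zero. Linearizing $S^\vee\Pi^{-1}S=\Pi$ shows that the other is zero too. This holds for every $j$, a contradiction.

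On the other hand, in the same limit $\mathbf h_m(u+w_j)$ tends to the one-site transfer matrix acting on the $j$-th factor. The one-site matrices are diagonal in the weight basis. By \eqref{quad}, the coefficient of $u^{-1}$ in the one-site $\mathbf H$ takes the values $\pm2x_a\,\partial H_0/\partial x_a$ on the vectors $a,\bar a$, and $0$ on the vector $0$. These functions of $X$ are distinct. So for distant sites there are $(\dim V)^N$ distinct eigenvalues, and they exhaust $\mathcal Z(w)$.

\subsection*{Step 3: a system with as many equations as unknowns}
Let $w$ be non-resonant and $H\in\mathcal Z(w)$. Replacing $H$ by $H^\vee$ if necessary, we assume in this step that $\rho\le0$. Let $y$ run over the $\nu$ inverses of the poles of $H_0$; this set is stable under $y\mapsto1/y$. By Lemma \ref{back}(i) and \eqref{K},
\begin{equation}\label{Py}
P_y(u,v)=c_yA_y(u)A_{1/y}(v),\qquad \deg A_y+\deg A_{1/y}=2N .
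\end{equation}
Here the $A_y$ are monic and the constant $c_y$ is the polar kernel of $\eta$. Let $\ell$ be the number of $k\in\rho+2\Z$ with $\rho<k<0$.

Now regard $w$ as variable, and introduce the following $(\nu+2\ell+1)N$ further unknowns:
\begin{itemize}
\item monic polynomials $A_y$ of the same degrees as in \eqref{Py};
\item polynomials $S(u,u+k)$ for $\rho<k<0$, of degree at most $2N$, whose coefficient of $u^{2N}$ is the coefficient of $D^k$ in $\eta$;
\item a polynomial $\Delta$ of degree less than $N$.
\end{itemize}
For $\rho<0$, prescribe the lowest term $\phi(u)\phi(u+\rho-2)D^\rho$ and define $S(u,u+k)$ for $k\ge0$ by \eqref{K} and \eqref{Py}. For $\rho=0$, use \eqref{K} and \eqref{Py} alone. This gives an operator $S\in\DD$ with $\sigma(S)=\varepsilon S$, leading coefficient $\eta$ and polar kernels \eqref{Py}. Impose the equations
\begin{enumerate}
\item[(a)] $\phi(u)\mid A_y(u)-y^{-1}\Delta(u)A_y(u+2)$ for each $y$;
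\item[(b)] $\phi(u)\phi(u+k)\mid U(u,u+k)$ for $\rho<k<0$;
\item[(c)] $\phi(u)\mid(\Lambda S)(u,u-\rho)$ if $\rho<0$, and $\phi(u)\mid\sum_yP_y(u+2,u+2)$ if $\rho=0$.
\end{enumerate}
These are $(\nu+2\ell+1)N$ polynomial equations. So every irreducible component of their zero set $\Sigma$ has dimension at least $N$. By Lemma \ref{fuse}, the given $H$ defines a point of $\Sigma$.

We show that every point of $\Sigma$ with non-resonant $w$ gives an element of $\mathcal Z(w)$. If $\rho=0$, equation (a) gives
\[
\sum_yP_y(u,u)\equiv\Delta^2\sum_yP_y(u+2,u+2)\pmod\phi .
\]
By (c), the left side is divisible by both $\phi$ and $\phi^-$, so it equals $2\Pi$. Thus $S$ has the required lowest term in all cases.

By (a), the polar kernels of $\Lambda S$ are divisible by $\phi(u)$. So its expansions at $0$ and $\infty$ agree modulo $\phi(u)$. The expansion of $S$ at $\infty$ has highest term $\varepsilon\phi(u-\rho)\phi(u-2)D^{-\rho}$. This proves (F1) for $k>-\rho$. For $k=\rho$ it is clear, and for $k=-\rho>0$ it is (c).

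By (b) and \eqref{refl}, (F2) holds for $|k|<-\rho$. The identity
\[
U(u,v)=(\Lambda S)(u,v)-\Delta(v)(\Lambda S)(u,v+2)
\]
then gives the remaining cases of (F1) by descending induction on $k$. Hence (F2) holds for all $k$, and the series is pole-free by Lemma \ref{fuse}(i). It is tame by \eqref{kill}. After undoing the passage to $H^\vee$, it is a DVF by Proposition \ref{char}.

\subsection*{Step 4: conclusion}
For non-resonant $w$, a point of $\Sigma$ over $w$ is determined by its operator $S$. These operators form a constructible set, which is bounded by Lemma \ref{limit} and therefore finite.

Let $C$ be a component of $\Sigma$ through the given point. It has dimension at least $N$ and finite fibers over the non-resonant set, so it dominates $\C^N$. Its points with distant sites therefore form a nonempty subset that is open in the usual topology, hence Zariski dense in $C$. By Steps 2 and 3 they give eigenvalues. Being an eigenvalue is a Zariski closed condition on $(w,S)$, because it asserts the existence of a point of $\mathbb P(V^{\otimes N})$ satisfying polynomial equations. So all points of $C$ give eigenvalues, including the given one.

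Having $(\dim V)^N$ distinct eigenvalues is a Zariski open condition on $w$, and it is nonempty by Step 2. This proves the count. Finally, \eqref{type} for rows and columns says that $S,S^\vee\in\DD$, so the last assertion follows from Lemma \ref{fuse}(ii). \qed

\app{A.3}{Proof of Corollary \ref{bae}}
Near a solution in general position, the BAE are as many holomorphic equations as unknowns. So an isolated solution persists under small changes of the twist and of $w$, and it remains in general position. A limit of eigenvalues is an eigenvalue. We may therefore assume that the twist is regular and that no $w_i-w_j$ with $i\neq j$ is an integer.

We use \cite[Theorem 3.1]{T}: under the BAE, the one-column DVFs have no poles at the shifted Bethe roots, provided that poles of different colors do not coincide and that distinct roots of color $a$ do not differ by $(\alpha_a|\alpha_a)$. General position ensures these hypotheses. The proof in \cite{T} is a local cancellation of residues, so it is unaffected by the exponential factors in the $Q_a$. Thus the coefficients of $H^{-1}$, and hence those of $H$, have poles only on the lattices $w_j+\Z$.

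On these lattices the $Q_a$ have no zeros. Write $H=(1-z_1X)H^{(1)}(1-z_{\bar1}X)$, where $H^{(1)}$ does not involve $\phi$, and put $g=\phi(u+\rho)$. By \eqref{boxes}, none of
\[
\phi z_1,\qquad z_{\bar1}Xg^-,\qquad (z_1X)^k\phi^-,\qquad g(z_{\bar1}X)^k
\]
has $\phi$ in its denominator. So $\phi Hg^-$ and $gH^{-1}\phi^-$ have polynomial coefficients. This is \eqref{type} for rows and columns, and Theorem \ref{complete} applies. \qed

\app{B}{Generating series of the transfer matrices}
We compute with even vectors and an orthonormal basis $b_i$. All formulas are identities between maps built from the permutation, the form and the product. They therefore hold for $V$ by the sign rule, with $\sum_i(b_i,b_i)=\rho+2$.

Put $t=u/2$ and $\kappa=\rho/2$. Let $f$ lie in a quotient of the tensor algebra. Appending an auxiliary letter $b$ and applying $R(2t)$ is the map
\begin{equation}\label{step}
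f\otimes\xi\mapsto fb\otimes\xi+\frac1t\,f\xi\otimes b-\frac{(b,\xi)}{t+\kappa}\sum_ifb_i\otimes b_i .
\end{equation}

\subsection*{Rows}
We claim that $R_m(u+2m-2)\cdots R_1(u)$, followed by the projection to $\mathsf A_m$, is
\begin{equation}\label{Lrow}
L(f\otimes\xi)=f\otimes\xi+\sum_i\Bigl(\frac{\xi\,\partial_if}{t}-\frac{\omega(f)b_i}{t'}\Bigr)\otimes b_i ,
\end{equation}
where $\omega(f)=\partial_\xi f+\xi\nabla^2f/(2t)$ and $t'=t+\kappa+m-1$. For the inductive step apply \eqref{step} at $t+m$ to \eqref{Lrow}. Modulo $q$, the middle term contributes $t^{-1}\xi f\otimes b$. The sum of the three contributions is \eqref{Lrow} for $fb$, because
\[
\omega(fb)=\omega(f)b+(b,\xi)f+t^{-1}\xi\,\partial_bf,\qquad
\frac1{t'}-\frac1{t'(t'+1)}=\frac1{t'+1}.
\]

Let $\Gamma$ be the matrix of the generators $\Gamma_{ij}=b_j\partial_i-b_i\partial_j$ of $\mathfrak g$. In degree $m$ and modulo $q$,
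\[
(\Gamma^2)_{ij}=m\delta_{ij}+(m-1)b_j\partial_i+(m+\rho-1)b_i\partial_j-b_ib_j\nabla^2 .
\]
With $v=u+2m+\rho$, formula \eqref{Lrow} becomes
\begin{equation}\label{quad}
u(v-2)L=uv-u-v+\rho+(u+v+\rho-2)\Gamma+2\Gamma^2 .
\end{equation}
Since $\Gamma$ commutes with $q$, the operator $L$ descends to $\mathsf A_m$. The case $m=2$ shows that $\mathcal R$ is invariant, and hence so is $\mathsf C_m$.

Commutativity follows by the usual fusion argument \cite{KRS}. The product of the $R$-matrices between two groups of auxiliary spaces intertwines the two orders of the monodromy matrices. It is generically invertible and commutes with the twist. It preserves $\mathcal R$ in the first group by the case $m=2$, and in the second group by unitarity.

The element $q$ is central and is not a zero divisor, since $M\ge1$. The quotient of a Koszul algebra by such an element of degree two is Koszul \cite[Chapter 2]{PP}. So the Koszul complex with terms $\mathsf A_m\otimes\mathsf C_{l-m}$ is exact for $l>0$. Its differential is induced by the identity of $V^{\otimes l}$, so it commutes with the fused monodromy matrix. Taking supertraces gives
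\[
\sum_m(-1)^m\mathbf h_m(u)\mathbf e_{l-m}(u+2m)=0,
\]
which is \eqref{koszul}.

\subsection*{Columns}
The dual algebra $\bigoplus\mathsf C_m^*$ is the Clifford algebra with relations $b\xi+\xi b=2(b,\xi)\zeta$, where $\zeta$ is central of degree two. Identify it with $\Lambda(V)[\zeta]$, so that in degree $m$
\begin{equation}\label{cliff}
bf=b\wedge f+\zeta\partial_bf,\qquad fb=(-1)^m(b\wedge f-\zeta\partial_bf).
\end{equation}
Partial transposition takes $R(u)$ to $R(-u-\rho)$. So we need the action of $R_m(u-2m+2)\cdots R_1(u)$ on $\mathsf C_m^*$, with $u$ then replaced by $-u-\rho$. We claim that this action is
\begin{equation}\label{Lcol}
f\otimes\xi\mapsto f\otimes\xi+\sum_i\Bigl(\frac{\xi\,\partial_if}{t}+\frac{(-1)^m\omega(f)b_i}{t'}\Bigr)\otimes b_i ,
\end{equation}
where now $\omega(f)=\partial_\xi f-t^{-1}\xi\,\partial_\zeta f$ and $t'=t+\kappa-m+1$.

For the inductive step apply \eqref{step} at $t-m$. We have
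\[
f\xi=(-1)^m(\xi f-2\zeta\partial_\xi f),\qquad
\sum_i(\partial_if)b_i=(-1)^{m-1}(m-2\zeta\partial_\zeta)f,
\]
and $\sum b_i^2=(2\kappa+2)\zeta$. So the middle term contributes
\[
(-1)^m\bigl(t^{-1}\xi f-2\zeta\omega(f)/t'\bigr)\otimes b .
\]
Its second part cancels the term produced by $b_ib=-bb_i+2(b,b_i)\zeta$ in the first term of \eqref{step}. What remains is \eqref{Lcol} for $fb$, because
\[
\omega(fb)=\omega(f)b+(-1)^m\bigl((b,\xi)f+t^{-1}\xi\,\partial_bf\bigr),\qquad
\frac1{t'}+\frac1{t'(t'-1)}=\frac1{t'-1}.
\]

\subsection*{Proof of Proposition \ref{ops}}
The right side of \eqref{quad} is symmetric in $u$ and $v$. Hence
\[
\phi\mathbf HD^\rho\phi^-=\sum_{i,j}u^i\chi_{ij}(X)D^\rho u^j,\qquad \chi_{ij}=\chi_{ji}.
\]
The entries of $\chi_{ij}$ are series $\sum_mX^m\str_{\mathsf A_m}(GZ)$ with $Z\in U(\mathfrak g)$. They are thus derivatives at $G'=G$ of the function
\[
\sum_mX^m\str_{\mathsf A_m}G'=\frac{1-X^2}{\sdet(1-XG')}
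\]
on the identity component of the orthosymplectic supergroup. On that component,
\begin{equation}\label{sdet}
\sdet(1-X^{-1}G')=(-X)^{-\rho-2}\sdet(1-XG').
\end{equation}
So $\chi_{ij}$ is rational and $\chi_{ij}(X^{-1})=\varepsilon X^\rho\chi_{ij}(X)$. This proves that $S\in\DD$ and that $H$ is self-dual. The leading coefficient is $H_0$, since $L\to1$ as $u\to\infty$.

The function $1/\sdet(1-XG')$ is regular wherever the even block of $1-XG'$ is invertible. So $\chi_{ij}$ can be singular only at the poles of $H_0$ and, for $B(r|s)$, at $X=1$. In the latter case $\sdet(1-XG')$ is regular near $X=1$ for $G'$ near $G$, and it vanishes at $X=1$ by \eqref{sdet}. It is therefore $1-X$ times a unit, and the factor $1-X^2$ removes the singularity. Thus $H$ is regular away from the poles of $H_0$.

By \eqref{Lcol}, $\phi(u+\rho)\phi(u+2m-2)\mathbf e_m(u)$ is a polynomial in $u$. By \eqref{cliff} the signs $(-1)^m$ in \eqref{Lcol} cancel. So the coefficients of $\phi(u+\rho)\mathbf H^{-1}\phi^-$ are supertraces over $\Lambda(V)[\zeta]$ of $G^{-1}(-X)^{\deg}$ times polynomial differential operators. For a monomial operator the supertrace factors over the generators. An anticommuting generator contributes a polynomial in $X$. The commuting generators are $\zeta$ and the odd vectors of $V$. They contribute rational functions with poles only at $X=\pm1$ and at $X=x_a^{\pm1}$, $a\le s$.

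Hence $S^\vee\in\DD$, and $H^{-1}$ is regular at the poles of $H_0$. At the points where $H_0$ is finite and nonzero, $H^{-1}$ is regular because $H$ is. So $H$ is tame. \qed

\end{document}
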